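# Habiro lifts for all simple Lie algebras and all integral homology spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a simple Lie algebra and $K$ a link with nonzero Alexander polynomial in an integral homology sphere $M$. We construct an element of a relative Habiro ring whose values at roots of unity are the non-semisimple invariants of $(M,K)$, divided by a product of Alexander polynomials. For knots it also specializes to the Witten–Reshetikhin–Turaev invariants and to the Habiro–Lê invariant of $M$. The case $M=S^3$ settles the conjecture of Garoufalidis and Wheeler. It is true in types $A,D,E$. In types $B,C,F,G$ it is false as stated, and becomes true once the denominators at certain roots of unity are indexed by the Langlands dual root system.

## 1. Introduction

### Previous results

Habiro [H], for $\mathfrak{sl}_2$, and Habiro–Lê [HL], for all $\mathfrak g$, lifted the Witten–Reshetikhin–Turaev (WRT) invariants of an integral homology sphere to the Habiro ring $\varprojlim\mathbb Z[q]/(q;q)_n$.

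For knots, the expansion at $q=1$ is rational in the color, with Alexander denominators (Rozansky [R], Kricker [Kr]). For $\mathfrak{sl}_2$ and knots in $S^3$, Willetts [Wi] unified the colored Jones and Akutsu–Deguchi–Ohtsuki (ADO) polynomials; see also [MW]. Related higher-rank predictions appear in [G+].

Garoufalidis and Wheeler [GW] lifted the colored Jones polynomial of a knot in $S^3$ to a relative Habiro ring. They conjectured the same for every simple $\mathfrak g$ [GW, §1.5]. The best result I know of is that of Fang and Zhou [FZ], who proved the conjecture for $\mathfrak{sl}_n$.

This paper treats all $\mathfrak g$, all integral homology spheres, and links. To my knowledge the last two extensions are new already for $\mathfrak{sl}_2$.

### The rings

Let $\Phi^+$, $Q$, $W$ and $\rho$ be the positive roots, root lattice, Weyl group and Weyl vector of $\mathfrak g$. Short roots have $(\alpha,\alpha)=2$. Put
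$$d_\alpha=(\alpha,\alpha)/2,\qquad d=\max_\alpha d_\alpha,\qquad m_\alpha=m/\gcd(m,d_\alpha).$$
The vectors $m_\alpha\alpha$ are the positive roots of a root system with simple roots $\beta_i=m_{\alpha_i}\alpha_i$. This system is $m\Phi$ if $\gcd(m,d)=1$, and the dual system $m\Phi^\vee$ otherwise. Let $Q_m$ be its root lattice.

Write the monomials of $\mathbb Z[Q^\ell]$ as $t^\gamma=\prod_j t_j^{\gamma_j}$. The substitution $t_j=q^{\lambda_j}$ means $t_j^{\gamma}\mapsto q^{(\lambda_j,\gamma)}$. For $0\ne f\in\mathbb Z[T_1^{\pm1},\dots,T_\ell^{\pm1}]$ put
$$f^{[m]}=\prod_{\alpha>0}f(t_1^{m_\alpha\alpha},\dots,t_\ell^{m_\alpha\alpha}),\qquad R_m=\mathbb Z[\zeta_m][Q^\ell][1/f^{[m]}].$$
Here $(\zeta_m)$ is a compatible system of primitive roots of unity, as in [GW].

**Definition.** $\mathcal H(f)$ is the ring of families $F_m\in R_m[[q-\zeta_m]]$ with the following gluing property: for each prime $p$, the re-expansion of $F_m$ at $\zeta_{pm}$ equals $F_{pm}$ in $(R_{pm})^\wedge_p[[q-\zeta_{pm}]]$. Both $m$ and $p$ are taken prime to the gcd of the coefficients of $f$. For knots this is no restriction.

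The gluing condition makes sense because $f^{[m]}$ and $f^{[pm]}$ have the same prime factors modulo $p$. For $\zeta$ of order $m$, we write $F(\zeta)$ for the constant term of $F_m$ with $\zeta_m\mapsto\zeta$. We allow $f$ to carry a half-integral monomial factor, which is ignored in forming $\mathcal H(f)$.

For $\ell=0$ and $f=1$ this is Habiro's ring. The ring in the Garoufalidis–Wheeler conjecture is obtained from $\mathcal H(\Delta_K)$ by replacing every $m_\alpha$ by $m$. (Their $t^{1/m}$ is our $t$, which absorbs their Frobenius twist.) So the two rings coincide in simply laced types.

### Results

Call $m$ *admissible* if it exceeds the Coxeter number and is prime to $2d$ and to the determinant of the Cartan matrix. For such $m$ put $\zeta^z=\exp(4\pi i z/m)$. Two families of invariants are attached to $m$; both are recalled in §§5 and 7.

- $P_m(M,K;\lambda)$ is the Costantino–Geer–Patureau-Mirand invariant, with components colored by generic complex highest weights $\lambda_j$, divided by the modified dimension of the first color. For $M=S^3$ it is the ADO invariant of type $\mathfrak g$.
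- $\tau_m(M,K;\lambda)$ is the projective WRT invariant, where $\lambda$ lies in the alcove $C_m$ of dominant integral weights with $(\lambda+\rho,\alpha^\vee)<m$ for all $\alpha>0$.

**Theorem A.** Let $K$ be an oriented $0$-framed knot in an integral homology sphere $M$, with Alexander polynomial normalized by $\Delta_K(T)=\Delta_K(T^{-1})$ and $\Delta_K(1)=1$. There is a unique $J_{M,K}(t,q)\in\mathcal H(\Delta_K)$ such that, for all admissible $m$,
$$P_m(M,K;\lambda)=\Delta_K^{[m]}\,J_{M,K}(t,\zeta)\qquad\text{at }t=\zeta^\lambda .$$
It has the following properties.

1. For every root of unity $\zeta$, of any order $m$, we have $\Delta_K^{[m]}J_{M,K}(t,\zeta)\in\mathbb Z[\zeta][Q]$. Moreover $J_{M,K}(t,1)=\prod_{\alpha>0}\Delta_K(t^\alpha)^{-1}$.
2. For dominant integral $\lambda$, $J_{M,K}(q^\lambda,q)$ lies in Habiro's ring. If $m$ is admissible and $\lambda\in C_m$, its value at $\zeta$ is $\tau_m(M,K;\lambda)/\dim_\zeta\lambda$. These specializations determine $J_{M,K}$.
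3. $J_{S^3,K}(q^\lambda,q)$ is the reduced quantum invariant $J^{\mathfrak g}_{K,\lambda}(q)$, and $J_{M,K}(1,q)$ is the Habiro–Lê invariant of $M$.

For a framed link $K=K_1\cup\dots\cup K_\ell$ in $M$ with linking matrix $(l_{ij})$, let $\nabla_K$ be its Conway function in the variables $T_j^{1/2}$ [T, BL]. Put
$$E_K=(T_1^{1/2}-T_1^{-1/2})\prod_jT_j^{-\frac12\sum_i l_{ij}}\;\nabla_K .$$
For a $0$-framed knot, $E_K=\Delta_K$.

**Theorem B.** Let $K\subset M$ be an oriented $0$-framed link with $\nabla_K\neq0$. There is a unique $J_{M,K}\in(t_2\cdots t_\ell)^\rho\,\mathcal H(E_K)$ such that, for all admissible $m$ prime to the gcd of the coefficients of $E_K$,
$$P_m(M,K;\lambda)=\zeta^{\sum_{i<j}l_{ij}(\lambda_i,\lambda_j)}\,E_K^{[m]}\,J_{M,K}(t,\zeta)\qquad\text{at }t_j=\zeta^{\lambda_j}.$$

**Theorem C.** The Garoufalidis–Wheeler conjecture holds if and only if $\mathfrak g$ is simply laced. In every other type it fails for the trefoil.

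Theorem A is the corrected statement in the remaining types. The proofs use none of the lifting theorems of [H, HL, GW, FZ]. In particular they give a new construction of the Habiro–Lê invariant.

### Method and credits

We write the braiding through the structure maps of a braided Hopf algebra, as in Garoufalidis–Kashaev [GK]. Near any root of unity these maps are differential operators over a quantum Frobenius subalgebra, and such operators have rational traces. Traces were computed in this spirit, from explicit formulas, in [R, GW] for $\mathfrak{sl}_2$ and in [FZ] for $\mathfrak{sl}_n$.

Surgery is handled by a Gaussian operator, a variant of the Laplace transform of [BBL]. An auxiliary meridian keeps the surgery colors generic and removes the need for any division.

## 2. Operations on the rings

Order the simple roots. Define a bilinear form on $Q$ by $\langle\alpha_i,\alpha_i\rangle=d_{\alpha_i}$, by $\langle\alpha_i,\alpha_j\rangle=(\alpha_i,\alpha_j)$ for $i<j$, and by $\langle\alpha_i,\alpha_j\rangle=0$ for $i>j$. Then $\langle\mu,\nu\rangle+\langle\nu,\mu\rangle=(\mu,\nu)$. For every integral weight $\nu$ we have $(\nu,\alpha_i)\in d_{\alpha_i}\mathbb Z$. Hence
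$$\langle Q_m,Q\rangle,\quad\langle Q,Q_m\rangle,\quad(\nu,Q_m)\ \subset\ m\mathbb Z. \tag{1}$$

**Lemma 1.**

(a) If $F\in\mathcal H(f)$ vanishes at roots of unity of infinitely many prime orders, or if $F_1=0$, then $F=0$.

(b) A homomorphism $\pi:\mathbb Z^\ell\to\mathbb Z^{\ell'}$ with $\pi(f)\ne0$ induces a map $\mathcal H(f)\to\mathcal H(\pi f)$.

(c) Let $\kappa(\gamma)=\sum_j\big(n_j(\gamma_j,\gamma_j)/2+(\nu_j,\gamma_j)\big)$, with $n_j\in\mathbb Z$ and $\nu_j$ integral weights. The operator $\mathcal G_\kappa:t^\gamma\mapsto q^{\kappa(\gamma)}t^\gamma$ extends to $\mathcal H(f)$. On values at a root of unity of order $m$, it commutes with division by $f^{[m]}$.

(d) Let $s$ be an extra color variable, with scalar variable $S$. Suppose the values of $F\in\mathcal H((S-1)f)$ at infinitely many prime orders are independent of $s$. Then $F\in\mathcal H(f)$.

*Proof.* (a) Write $F_1=\sum c_j(q-1)^j$, and suppose $c_k$ is the first nonzero coefficient. If $F(\zeta_p)=0$, gluing gives $\sum_{j\ge k}c_j(\zeta_p-1)^{j-k}=0$. So $p$ divides the numerator of $c_k$. This cannot happen for infinitely many $p$, and therefore $F_1=0$. Since $R_{pm}$ embeds in its $p$-adic completion, $F_m=0$ implies $F_{pm}=0$.

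(b) This is immediate from $\pi(f^{[m]})=(\pi f)^{[m]}$.

(c) By (1), on each coset of $Q_m^\ell$ we have $\kappa=\text{const}+mg$, with $g$ an integer-valued polynomial. Modulo $(q^m-1)^N$,
$$q^{mg}=\sum_{k<N}\binom gk(q^m-1)^k,$$
which is a polynomial function on the coset. Iterated commutators of $\mathcal G_\kappa$ with monomials of $\mathbb Z[Q_m^\ell]$ are given by finite differences of this function, so they eventually vanish.

Thus, modulo $(q-\zeta_m)^N$, $\mathcal G_\kappa$ is a differential operator of finite order over $\mathbb Z[Q_m^\ell]$. Its order is zero if $N=1$. A differential operator extends uniquely to a localization, and $f^{[m]}\in\mathbb Z[Q_m^\ell]$. This defines $\mathcal G_\kappa F_m$.

Modulo a power of $(p,q-\zeta_{pm})$, inverting $f^{[m]}$ is the same as inverting $f^{[pm]}$. The extensions for $m$ and for $pm$ are both differential over $\mathbb Z[Q_{pm}^\ell]$, so they agree there. Hence gluing is preserved.

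(d) Apply (a) to $F(t,s)-F(t,s')$. Every coefficient $c$ of every $F_m$ is then independent of $s$. For some $k$, the product $c\prod_\alpha(1-s^{m_\alpha\alpha})^k$ is a Laurent polynomial in $s$ over $R_m$. Its constant term is $c$, so $c\in R_m$. Gluing holds in the smaller ring because $1-s^\gamma$, for $\gamma\neq 0$, is a non-zero-divisor over any coefficient ring. ∎

Combining (c) and (b), we may substitute $t_j=q^\nu$ for an integral weight $\nu$ whenever $f|_{T_j=1}\neq0$.

## 3. The braiding and the Frobenius subalgebra

### The braiding

Put $q=v^2$. We use the coproduct $\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i$ on $U_v(\mathfrak g)$, and the $R$-matrix whose first leg raises weights. The negative part $U^-$ is a Hopf algebra in graded vector spaces with braiding $v^{(\mu,\nu)}$. It acts on tensor products through its braided coproduct. The braiding $c$ of two Verma modules is $U^-$-linear and satisfies
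$$c(1_\lambda\otimes x)=v^{(\lambda,\operatorname{wt}x)}\,x\otimes1_\lambda ,$$
where $1_\lambda$ is the highest weight vector.

Grade the Verma modules by the free abelian group $Q\oplus\bigoplus_j\mathbb Z\lambda_j$. Omit the scalars $v^{(\lambda_i,\lambda_j)}$; they will be restored in §5. The remaining bicharacter has the same quadratic form as the bicharacter
$$\chi(\mu,\nu)=q^{\langle\mu,\nu\rangle},\qquad\chi(\mu,\lambda_j)=t_j^\mu,\qquad\chi(\lambda_j,\cdot)=1\qquad(\mu,\nu\in Q).$$
So their ratio is $\sigma(x,y)/\sigma(y,x)$ for some bicharacter $\sigma$. Twisting by $\sigma$ conjugates braid operators by operators that are diagonal in the multigrading. It changes none of the traces below, so we work with $\chi$.

The twist $\mathbf f$ of $U^-$ is the Nichols algebra over $\mathbb Q(q)$ with braiding $q^{\langle\mu,\nu\rangle}$. Give $F_i$ the degree $|F_i|=\alpha_i$. Then $\mathbf f$ has Hilbert series $\prod_{\alpha>0}(1-y^\alpha)^{-1}$. Its graded dual is the Nichols algebra of the transposed form, with generators $\theta_i$ [Lu, Chapters 1 and 33]. The product in $\mathbf f\otimes\mathbf f$ is
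$$(a\otimes a')(b\otimes b')=q^{\langle|a'|,|b|\rangle}ab\otimes a'b'.$$

For $\Delta a=\sum a'\otimes a''$ put $\Delta_t(a)=\sum t^{-|a''|}a'\otimes a''$. Define
$$G_t(a\otimes b)=\Delta_t(a)(1\otimes b),\qquad G'_s(a\otimes b)=\Delta_s(a)(b\otimes1).$$
These are the vectors $a\cdot(1_\lambda\otimes b)$ and $a\cdot(b\otimes1_\lambda)$, where $1_\lambda$ has color $t$ and $b$ lies in the module of color $s$. Up to a flip, both maps are triangular with invertible monomials on the diagonal. The two properties of the braiding therefore give
$$c_{t,s}=G'_s\,G_t^{-1}. \tag{2}$$

### The Frobenius subalgebra

Fix a root of unity $\zeta$ of any order $m\ge1$. Put $\mathcal O=\mathbb Q(\zeta)[[h]]$ and $q=\zeta e^h$. In the dual of $\mathbf f$, take the $\mathcal O$-algebra generated by the divided powers $\theta_i^{(n)}$, normalized so that $\Delta\theta_i^{(n)}=\sum_k\theta_i^{(k)}\otimes\theta_i^{(n-k)}$. Its graded dual $A$ is a Hopf $\mathcal O$-form of $\mathbf f$, free of finite rank in each degree. Put $\bar A=A/hA$.

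The next proposition is a dual form of the quantum Frobenius map [Lu, Chapter 35], [DP]. We give a proof because we need every order $m$, including the small ones usually excluded.

**Proposition 2.** $\bar A$ contains a central Hopf subalgebra $Z=\mathbb Q(\zeta)[z_\alpha:\alpha>0]$, a polynomial ring with $|z_\alpha|=m_\alpha\alpha$. Moreover $\bar A$ is a graded free $Z$-module of rank $\prod_\alpha m_\alpha$.

*Proof.* Let $Z$ consist of those $z$ for which both tensor factors of $\Delta z$ have degrees in $Q_m$. By coassociativity the same then holds for all iterated coproducts. So $Z$ is a Hopf subalgebra. By (1), it braids trivially with everything.

*Centrality.* Let $z\in Z$ and $a\in\bar A$, and let $w$ be a product of divided powers. Then $\Delta w$ is a sum of terms $w'\otimes w''$, one for each splitting of the exponents, multiplied by braiding factors. The functional $z$ kills a product of divided powers unless every factor has degree in $Q_m$. If $w'$ or $w''$ has this property, the braiding factor is $1$. Hence $(za)(w)=\sum z(w')a(w'')=(az)(w)$.

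Thus $Z$ is a connected graded commutative Hopf algebra in characteristic zero. By [MM], it is a polynomial ring on lifts of a basis of $\mathfrak l=Z^+/(Z^+)^2$, and $\bar A$ is graded free over $Z$. Comparing growth with $\bar A$ gives $\dim\mathfrak l\le|\Phi^+|$. It remains to show that $\mathfrak l$ is nonzero in each degree $m_\alpha\alpha$. The rank then follows from the Hilbert series.

*A Lie algebra structure.* The functional $p_i$ dual to $\theta_i^{(m_{\alpha_i})}$ is primitive, because the relevant Gaussian binomials vanish. So it spans the part of $Z$ of degree $\beta_i$.

Central elements have a Poisson bracket $\{a,b\}=h^{-1}[\tilde a,\tilde b]\bmod h$, independent of the lifts $\tilde a,\tilde b$. On $Z\otimes Z$ it is
$$\{a\otimes a',b\otimes b'\}=\{a,b\}\otimes a'b'+ab\otimes\{a',b'\}+\big(\langle|a'|,|b|\rangle-\langle|b'|,|a|\rangle\big)ab\otimes a'b'.$$
We have $\Delta\{a,b\}=\{\Delta a,\Delta b\}$ for $a,b\in Z$. So $Z$ is closed under the bracket, and $\mathfrak l$ is a graded Lie algebra.

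Define derivations $\partial_i,\partial_i'$ of $Z$ by letting $\partial_iz\otimes p_i$ and $p_i\otimes\partial'_iz$ be the components of $\Delta z$ with second, respectively first, degree $\beta_i$. Both $\partial_i z$ and $\partial_i'z$ have constant term $c_i(z)$, the coefficient of $p_i$ in $z$. So $D_i=\partial_i-\partial_i'$ acts on $\mathfrak l$ and kills every $p_j$. Take these two components of $\Delta\{a,b\}=\{\Delta a,\Delta b\}$ and subtract. In $\mathfrak l$ this gives
$$D_i\{a,b\}=\{D_ia,b\}+\{a,D_ib\}+c_i(a)(\beta_i,|b|)\,b-c_i(b)(\beta_i,|a|)\,a. \tag{3}$$

*Comparison with a simple Lie algebra.* Let $\tilde{\mathfrak g}$ be the Lie algebra with Chevalley generators $e_i,f_i,h_i$ for the simple roots $\beta_i$ and no Serre relations, scaled so that $[h_i,e_j]=(\beta_i,\beta_j)e_j$. Its positive part $\tilde{\mathfrak n}$ is free [Ka, Theorem 1.2]. For $a\in\tilde{\mathfrak n}$ write $[a,f_i]=\tilde D_ia+c_i(a)h_i$ with $\tilde D_ia\in\tilde{\mathfrak n}$. By the Jacobi identity, $\tilde D_i$ also satisfies (3).

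So the map $\tilde{\mathfrak n}\to\mathfrak l$, $e_i\mapsto p_i$, intertwines $\tilde D_i$ and $D_i$. Its kernel is therefore an ideal of $\tilde{\mathfrak g}$ contained in $\tilde{\mathfrak n}$. Such an ideal maps to zero in the simple Lie algebra with positive roots $m_\alpha\alpha$. Hence $\mathfrak l$ is nonzero in each of these degrees. ∎

## 4. Braid traces lie in the Habiro ring

### The braiding is a differential operator

Extend scalars to $\Bbbk=\mathcal O[Q^\ell]$. Number the generators of $Z$ as $z_1,\dots,z_r$, and choose homogeneous lifts $x_1,\dots,x_r\in A$. Choose also homogeneous lifts $w_j$ of a homogeneous $Z$-basis of $\bar A$, with $w_0=1$.

The ordered products $x^aw_j$ form a basis of $A$. Letting $z_i$ raise the exponent $a_i$ makes $A$ a finite free module over $\Pi=\Bbbk[z_1,\dots,z_r]$. So $A^{\otimes n}$ is finite free over $\Pi^{\otimes n}$.

Let $\varphi$ be a $\Bbbk$-algebra map between two such polynomial rings. A $\Bbbk$-linear map $X$ between finite free modules is *$\varphi$-differential* if, for each $N$, every sufficiently long composite of the operations
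$$X\mapsto Xz-\varphi(z)X\qquad(z\text{ a generator})$$
kills $X$ modulo $h^N$. If $\varphi=\mathrm{id}$ we say *differential*.

Composites and tensor products are differential along the corresponding composites and tensor products of the maps $\varphi$. Suppose $\varphi$ is invertible and $X$ is an isomorphism, congruent modulo $h$ to a $\varphi$-semilinear isomorphism $X_0$. Then $X^{-1}\equiv\sum_{k<N}(1-X_0^{-1}X)^kX_0^{-1}$ modulo $h^N$, so $X^{-1}$ is $\varphi^{-1}$-differential.

**Lemma 3.** Suppose that for each generator $z$ there are differential operators $Y\equiv z$ and $Y'\equiv\varphi(z)\pmod h$ with $XY=Y'X$. Then $X$ is $\varphi$-differential.

*Proof.* Write $Y=z+hY_1$ and $Y'=\varphi(z)+hY_1'$. There is no $h$-torsion, so $Y_1$ and $Y_1'$ are differential. Now $Xz-\varphi(z)X=h(Y_1'X-XY_1)$. So the assertion modulo $h^N$ implies it modulo $h^{N+1}$. ∎

**Lemma 4.** Left and right multiplications in $A\otimes A$ are differential.

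*Proof.* Let $u\in A$. Since $[u,x_i]\in hA$, the binomial formula for iterated commutators gives
$$u\,x^a=\sum_k\binom ak x^{a-k}u_k,\qquad u_0=u,\quad u_k\in h^{k_1+\dots+k_r}A. \tag{4}$$
For $w\in A$ define $\mathsf R_w:\Pi\to A$ by $z^a\mapsto x^aw$. We show by induction on $N$ that every $\mathsf R_w$ is differential modulo $h^N$.

By the inductive hypothesis this holds for $w\in hA$. It holds for $w=w_j$, since $\mathsf R_{w_j}$ is $\Pi$-linear. Use (4) to move $u=x_i$ past $x_{i+1}^{a_{i+1}}\cdots x_r^{a_r}$. This gives
$$\mathsf R_w\circ z_i=\mathsf R_{x_iw}+\sum_{k\ne0}\mathsf R_{u_kw}\circ\partial^k/k!,$$
where $k$ is supported on indices greater than $i$. The sum is finite modulo $h^N$, and each $u_kw$ lies in $hA$. So the claim for $w$ implies the claim for $x_iw$, and it follows for all $w$.

Right multiplication by $u$ sends $x^aw_j$ to $\mathsf R_{w_ju}(z^a)$. By (4), left multiplication sends it to $\sum_k\mathsf R_{u_kw_j}(\partial^kz^a/k!)$. So both are differential on $A$.

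Multiplications in $A\otimes A$ also involve the diagonal operators $q^{\langle\gamma,|\cdot|\rangle}$ and $q^{\langle|\cdot|,\gamma\rangle}$. By (1), these commute with each $z_i$ up to a scalar congruent to $1$ modulo $h$. They are differential by Lemma 3. ∎

Modulo $h$, the maps $G_t$ and $G'_s$ restrict to algebra automorphisms $\varphi$ and $\varphi'$ of $Z\otimes Z$. We extend these $\Bbbk$-linearly to $\Pi^{\otimes2}$. For $x=x_i$:

- $G_t$ turns left multiplication by $x\otimes1$ into left multiplication by $\Delta_t(x)$, and commutes with right multiplication by $1\otimes x$.
- $G'_s$ turns left multiplication by $x\otimes1$ into left multiplication by $\Delta_s(x)$, and right multiplication by $1\otimes x$ into right multiplication by $x\otimes1$.

By Lemmas 3 and 4 and formula (2), $c_{t,s}^{\pm1}$ is $(\varphi'\varphi^{-1})^{\pm1}$-differential.

Each $z_\alpha$ is primitive modulo decomposable elements. So on $e_1=z_\alpha\otimes1$ and $e_2=1\otimes z_\alpha$, the linear part of $\varphi'\varphi^{-1}$ is
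$$e_1\mapsto(1-T^{-1})e_1+S^{-1}e_2,\qquad e_2\mapsto e_1, \tag{5}$$
with $T=t^{m_\alpha\alpha}$ and $S=s^{m_\alpha\alpha}$. This is the colored Burau (Gassner) matrix.

### Traces

For a degree-preserving operator $X$, write $\operatorname{Tr}_yX=\sum_\mu y^\mu\operatorname{Tr}(X|_{\deg\mu})$.

**Lemma 5.** Let $\varphi$ be a graded endomorphism of $\Pi^{\otimes n}$, and put $\psi(a)=y^{|a|}\varphi(a)$. Let $\psi_1$ be the linear part of $\psi$ and $D=\det(1-\psi_1)$. Let $X$ be a degree-preserving $\varphi$-differential endomorphism of a finite graded free module. Then, for each $N$,
$$\operatorname{Tr}_yX\bmod h^N\ \in\ (\Bbbk/h^N)[y,D^{-1}].$$
If $X$ is $\varphi$-semilinear, then $\operatorname{Tr}_yX=D^{-1}\operatorname{Tr}_y\bar X$, where $\bar X$ is the map induced modulo the augmentation ideal $I$.

*Proof.* For the last assertion, filter by powers of $I$ and use $\sum_k\operatorname{Tr}\operatorname{Sym}^k\psi_1=D^{-1}$.

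In general, work modulo $h^N$. Each matrix entry of $X$ is a finite sum of operators $b\,\varphi\,\partial^a$, with $b$ a polynomial. Let $\tau(b,a)$ be the sum of the diagonal entries of $b\,\psi\,\partial^a$ in the monomial basis. This is a power series in $y$, and it suffices to show that it lies in $(\Bbbk/h^N)[y,D^{-1}]$.

For homogeneous $b$, $\tau(b,a)$ vanishes unless $|b|=|z^a|$. Also $\tau(1,0)=D^{-1}$. This settles the case $a=0$.

For any operator $Y$, the nonzero diagonal entries of $z_iY$ and of $Yz_i$ are the same up to reindexing. Taking $Y=b\,\psi\,\partial^a$ gives
$$\tau\big((z_i-\psi(z_i))\,b,\ a\big)=a_i\,\tau(b,\ a-e_i),$$
where $e_i$ is the $i$-th unit multi-index. Once $D$ is inverted, the elements $z_i-\psi(z_i)$ span $I/I^2$. By induction on degree they generate $I$. For $a\neq0$ we may assume $b\in I$, so the identity completes an induction on $\sum a_i$. ∎

Let $\beta$ be a braid on $n$ strands. Give the components of its closure the colors $t_1,\dots,t_\ell$, with $t_1$ on the first strand. Let $c_\beta$ be its operator on $\mathbf f^{\otimes n}$, and let $\epsilon$ be the counit. Put
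$$X_\beta(a)=(\epsilon\otimes\mathrm{id})\,c_\beta(1\otimes a)\quad(a\in\mathbf f^{\otimes(n-1)}),\qquad\Theta_\beta(y,t,q)=\operatorname{Tr}_yX_\beta .$$
Let $B$ be the $n\times n$ matrix of $\beta$ built from (5). Let $B'$ be $B$ without its first row and column, and put $D_\beta(Y,T)=\det(1-YB')$. We treat $y$ as one more color variable, with scalar variable $Y$.

**Theorem 6.** $\Theta_\beta\in\mathcal H(D_\beta)$. For $\zeta$ of order $m$, the product $D_\beta^{[m]}\,\Theta_\beta(\zeta)$ is the same trace formed with the finite-dimensional Hopf algebra $\bar A/Z^+\bar A$ in place of $\mathbf f$.

*Proof.* By (2), $X_\beta$ preserves the $\mathbb Z[q^{\pm1}][Q^\ell]$-span of the tensors of monomials in the $F_i$. This span is finitely generated in each degree, and the ring is integrally closed. So
$$\Theta_\beta\in\mathbb Z[q^{\pm1}][Q^\ell][[y]]. \tag{6}$$

Near $\zeta$ we compute the trace on the lattice $A$. The unit and counit are semilinear. So $X_\beta$ is differential along an endomorphism whose linear part is $\bigoplus_\alpha B'(t^{m_\alpha\alpha})$. The determinant in Lemma 5 is then $D_\beta^{[m]}$.

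Hence each coefficient of $(q-\zeta)^k$ in $\Theta_\beta$, multiplied by a suitable power of $D_\beta^{[m]}$, is a polynomial in $y$. By (6), that polynomial has coefficients in $\mathbb Z[\zeta][Q^\ell]$.

By (6) again, the expansions at different roots of unity glue as power series in $y$. The denominators have constant term $1$ in $y$. So over any coefficient ring the localization embeds in formal Laurent series in $y$, and the expansions glue in the required rings.

Finally, $X_\beta$ is semilinear modulo $h$. The last part of Lemma 5 gives the formula for $\Theta_\beta(\zeta)$. ∎

## 5. Links in the three-sphere

### The non-semisimple invariants

Fix an admissible $m$. Put $\rho'=(1-m)\rho\in Q$ and
$$\delta(t)=t^\rho\prod_{\alpha>0}\big(1-q^{-(\rho,\alpha)}t^{-\alpha}\big)=\sum_{w\in W}\operatorname{sgn}(w)\,q^{(w\rho-\rho,\rho)}\,t^{w\rho}.$$
Write $\delta(\lambda)$ for its value at $q=\zeta$, $t=\zeta^\lambda$. "Generic" means outside a countable union of affine hyperplanes. We use the following published facts about weight modules of the unrolled quantum group at $v=e^{2\pi i/m}$ ([CGP1, Theorem 4.7], [GP], [DGP]).

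**(F1)** They form a ribbon category. The pivotal element acts on weight $\nu$ by $\zeta^{(\rho',\nu)}$. For each complex weight $\lambda$ there is a highest weight module $V_\lambda$, free of rank one over the negative part $\mathfrak u$ of the small quantum group. Its character is $e^\lambda\prod_\alpha(1-e^{-m\alpha})/(1-e^{-\alpha})$, and its twist is $\vartheta_\lambda=\zeta^{(\lambda,\lambda)/2+(\rho',\lambda)}$.

**(F2)** For generic $\lambda$, every module with weights in $\lambda+Q$ is a direct sum of simple projective modules $V_{\lambda+\mu}$. There is a modified trace $\mathsf t$ on projective modules, giving an invariant $F'$ of closed ribbon graphs. We scale it so that $V_\lambda$ has modified dimension
$$\mathsf d(\lambda)=\delta(\lambda)\big/(T^{1/2}-T^{-1/2})^{[m]}\big|_{t=\zeta^\lambda}.$$
By the character formula, the positive and negative Hopf links then have values
$$H_+(\lambda,\eta)=\zeta^{(\lambda,\eta)+(\rho',\lambda+\eta)},\qquad H_-(\lambda,\eta)=\zeta^{-2(\rho,\rho)}H_+(\lambda,\eta)^{-1}.$$

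**(F3)** Let $M$ be surgery on $L=L_1\cup\dots\cup L_k$, with linking matrix $\operatorname{diag}(\varepsilon_i)$, $\varepsilon_i=\pm1$. Let $\Gamma\subset M$ be a colored ribbon graph with a generic edge. Its colors determine a class in $H^1(M\setminus\Gamma;\mathfrak h^*/Q)$. Suppose the value $\nu_i$ of this class on the meridian of each $L_i$ is generic; this can be arranged by sliding the generic edge. Color $L_i$ by $\sum_{\mu\in Q/mQ}\mathsf d(\nu_i+\mu)V_{\nu_i+\mu}$. Then
$$N(M,\Gamma)=F'(L\cup\Gamma)\Big/\prod_i\mathcal D_{\varepsilon_i}$$
is an invariant of $(M,\Gamma)$, for certain nonzero constants $\mathcal D_\pm$. It respects skein relations in balls.

By definition, $P_m(M,K;\lambda)=N(M,K_\lambda)/\mathsf d(\lambda_1)$, where $K_j$ is colored by $V_{\lambda_j}$. Let $O$ be a $0$-framed meridian of $K_1$ with linking number $\pm1$. The skein relation that removes $O$ gives
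$$N(M,K_\lambda\cup O_\eta)=H_\pm(\lambda_1,\eta)\,P_m(M,K;\lambda). \tag{7}$$

### The lift

**Proposition 7.** Let $\mathbb L\subset S^3$ be a framed link with linking matrix $(l_{ij})$ and $E_{\mathbb L}\ne0$. There are integers $b_1\equiv l_{11}$ and $b_j\equiv l_{jj}+1\pmod2$ for $j>1$, and an element $Y_{\mathbb L}\in\prod_jt_j^{b_j\rho}\,\mathcal H(E_{\mathbb L})$, such that for admissible $m$
$$P_m(S^3,\mathbb L;\lambda)=\zeta^{\frac12\sum_{i,j}l_{ij}(\lambda_i,\lambda_j)}\,E_{\mathbb L}^{[m]}\,Y_{\mathbb L}(\zeta).$$
For every order $m$, $E_{\mathbb L}^{[m]}Y_{\mathbb L}(\zeta)$ is a monomial times an element of $\mathbb Z[\zeta][Q^\ell]$. It equals $1$ for $m=1$.

*Proof.* Present $\mathbb L$ as the closure of a braid $\beta$. Let component $j$ have $n_j$ strands and self-writhe $w_j$, so that $n_j-w_j$ is odd. Put
$$b_1=n_1-1-w_1+l_{11},\qquad b_j=n_j-w_j+l_{jj}\quad(j>1).$$

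*The determinant.* Let $T_{(k)}$ be the variable of the $k$-th strand. By (5), $B$ fixes the vector $\sum_k(T_{(1)}\cdots T_{(k-1)})^{-1}e_k$ and the covector $e_k\mapsto1-T_{(k)}^{-1}$. So the adjugate of $1-B$ is a multiple of their product. Comparing its first diagonal entry with its trace gives
$$D_\beta(1,T)=\frac{1-T_1^{-1}}{1-\prod_jT_j^{-n_j}}\,\det(1-B^{\rm red}),$$
where $B^{\rm red}$ is the reduced Gassner matrix. In our variables, [CE, Theorem 1.1] states that
$$\nabla_{\mathbb L}=\pm\frac{\prod_jT_j^{(w_j+\sum_{i\ne j}l_{ij})/2}}{\prod_jT_j^{n_j/2}-\prod_jT_j^{-n_j/2}}\,\det(1-B^{\rm red}).$$
Together these give
$$\prod_jT_j^{-b_j/2}\,D_\beta(1,T)=\pm E_{\mathbb L}. \tag{8}$$

*The finite-dimensional quotient.* Let $m$ be admissible. In the divided power algebra at $\zeta$, the $\theta_i$ generate the small quantum algebra. It has dimension $m^{|\Phi^+|}$ and is dual to (the twist of) $\mathfrak u$. Restricting functionals gives a Hopf surjection $\bar A\to\mathfrak u$. It kills $Z^+$, since $\alpha_i\notin Q_m$. By Proposition 2 and a dimension count, $\bar A/Z^+\bar A\cong\mathfrak u$.

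*The comparison.* The derivation of (2) applies equally to the modules $V_\lambda$. Close all strands but the first, and evaluate on the highest weight vector. Restore the omitted crossing scalars, insert the pivotal elements, and correct the framings by twists. By Theorem 6, the result is
$$P_m(S^3,\mathbb L;\lambda)=\zeta^{\frac12\sum l_{ij}(\lambda_i,\lambda_j)}\,\prod_jt_j^{b_j\rho'}\cdot D_\beta(1,T)^{[m]}\,\Theta_\beta(\zeta^{-\rho},t,\zeta).$$
Now $t_j^{\rho'}=t_j^\rho\,(T_j^{-1/2})^{[m]}$. By (8) we may therefore take
$$Y_{\mathbb L}=\pm\prod_jt_j^{b_j\rho}\,\Theta_\beta(q^{-\rho},t,q),$$
with a sign independent of $m$. The substitution $y=q^{-\rho}$ is allowed by Lemma 1. The last two assertions follow from Theorem 6 and (6), since $Z=\bar A$ for $m=1$. ∎

## 6. Surgery: proof of Theorem B

### Gauss sums

For $\varepsilon=\pm1$ put $g_\varepsilon=\sum_{\mu\in Q/mQ}\zeta^{\varepsilon(\mu,\mu)/2+(\rho,\mu)}$. For $\gamma\in Q$, the substitution $\mu\mapsto\mu-\varepsilon\gamma$ gives
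$$\sum_{\mu\in Q/mQ}\zeta^{\varepsilon(\mu,\mu)/2+(\rho+\gamma,\mu)}=g_\varepsilon\,\zeta^{-\varepsilon(\gamma,\gamma+2\rho)/2}. \tag{9}$$

We first determine the constants $\mathcal D_\pm$. Let $K\subset M$ be a $0$-framed knot. Let $\Gamma\subset M\setminus K$ be a framed link colored by simple modules with integral weights, each component having linking number zero with $K$. For generic $\lambda$ put
$$P_{M,K,\Gamma}(\lambda)=N(M,K_\lambda\cup\Gamma)/\mathsf d(\lambda).$$

Let $M'$ be $\varepsilon$-surgery on $K$. Let $K'\subset M'$ be a meridian of $K$ with linking number $-\varepsilon$. Its $0$-framing in $M$ becomes the framing $-\varepsilon$ in $M'$. If $K'$ has generic color $\eta$, the surgery colors on $K$ lie in $\eta+Q$. By (F3) and (7),
$$\vartheta_\eta^{-\varepsilon}\,\mathsf d(\eta)\,P_{M',K',\Gamma}(\eta)=\mathcal D_\varepsilon^{-1}\sum_{\nu\in\eta+Q/mQ}\mathsf d(\nu)\,\vartheta_\nu^\varepsilon\,H_{-\varepsilon}(\nu,\eta)\,P_{M,K,\Gamma}(\nu).$$
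The denominator of $\mathsf d$ is $Q$-periodic, and $\vartheta_\nu\vartheta_\eta/H_+(\nu,\eta)=\zeta^{(\nu-\eta,\nu-\eta)/2}$. So, with $c_+=\zeta^{-2(\rho,\rho)}$ and $c_-=1$,
$$\delta(\eta)\,P_{M',K',\Gamma}(\eta)=\frac{c_\varepsilon}{\mathcal D_\varepsilon}\sum_{\mu\in Q/mQ}\zeta^{\varepsilon(\mu,\mu)/2}\,\delta(\eta+\mu)\,P_{M,K,\Gamma}(\eta+\mu). \tag{10}$$
Take $K$ to be the unknot in $S^3$ and $\Gamma=\emptyset$, so that both functions $P$ equal $1$. Expand $\delta$ as a sum over $W$, and use the $W$-invariance of $(\mu,\mu)$. This gives
$$\mathcal D_\varepsilon=c_\varepsilon\,g_\varepsilon. \tag{11}$$

### The construction

Let $K\subset M$ be as in Theorem B. Present $M$ by surgery on a link $L\subset S^3$ with linking matrix $\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_k)$. After sliding $K$ over $L$, we may assume that all linking numbers between $K$ and $L$ vanish.

Add a positive $0$-framed meridian $O$ of $K_1$. Slide $O$ once over each $L_i$, so that $\operatorname{lk}(O,L_i)=-\varepsilon_i$ and $O$ has framing $\sum\varepsilon_i$. In $M$ it is still a $0$-framed meridian of $K_1$.

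Let $\mathbb L=O\cup K\cup L\subset S^3$, with $O$ as first component. Give $O$, $K_j$, $L_i$ the color variables $s$, $t_j$, $u_i$ and the scalar variables $S$, $T_j$, $U_i$.

In the homology of $M\setminus(K\cup O)$, the meridian of $L_i$ equals the meridian of $O$. Up to sign, it is also the class of the core of the $i$-th surgery torus. We use two standard properties of Reidemeister torsion [T]:

- Gluing in a solid torus whose core has class $S^{\pm1}$ divides the torsion by $S-1$.
- Adding a meridian to $K_1$ multiplies the torsion by $T_1-1$.

The symmetry of Conway functions fixes the monomial ambiguity, and we get
$$\nabla_{\mathbb L}|_{U_i=S}=\pm(S^{1/2}-S^{-1/2})^k\,(T_1^{1/2}-T_1^{-1/2})\,\nabla_K .$$
The row sums of the linking matrix of $\mathbb L$ are $1$ for $O$ and $0$ for each $L_i$. For the $K_j$ they are the row sums for $K$, increased by $1$ when $j=1$. Hence
$$E_{\mathbb L}|_{U_i=S}=\pm(ST_1)^{-1/2}\,(S^{1/2}-S^{-1/2})^{k+1}\,E_K\ \ne0. \tag{12}$$

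So Proposition 7 applies to $\mathbb L$. Define
$$X=(st_1)^{-\rho}\,\delta(s)\prod_{i=1}^k\big(s^\rho u_i^{-\rho}\delta(u_i)\big)\cdot Y_{\mathbb L}.$$
The exponents $b$ in Proposition 7 are congruent to $k$ for $O$, odd for each $K_j$, and even for each $L_i$. Since $2\rho\in Q$, it follows that $X\in(t_2\cdots t_\ell)^\rho\,\mathcal H(E_{\mathbb L})$.

Let $\kappa=-\sum_i\varepsilon_i(\gamma_i,\gamma_i+2\rho)/2$, where $\gamma_i$ is the exponent of $u_i$. Let $k_+$ be the number of positive $\varepsilon_i$, and note that $2(\rho,\rho)\in\mathbb Z$. Put
$$J=\pm\,q^{2(\rho,\rho)k_+}\,(\mathcal G_\kappa X)\big|_{u_1=\dots=u_k=s}, \tag{13}$$
where the sign is the $|\Phi^+|$-th power of the sign in (12). By Lemma 1(b,c) and (12),
$$J\in(t_2\cdots t_\ell)^\rho\,\mathcal H\big((S-1)E_K\big).$$

### The values

Let $m$ be admissible. Color $O$ by a generic $\eta$. The surgery colors on $L_i$ are then $\eta+\mu_i$ with $\mu_i\in Q/mQ$, and they are generic. By (7) and (F3),
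$$H_+(\lambda_1,\eta)\,P_m(M,K;\lambda)=\sum_{\mu}\mathsf d(\eta)\prod_i\frac{\mathsf d(\eta+\mu_i)}{\mathcal D_{\varepsilon_i}}\;P_m(S^3,\mathbb L;\eta,\lambda,\eta+\mu).$$
Insert Proposition 7. Its quadratic exponent is
$$\sum_{i<j}l_{ij}(\lambda_i,\lambda_j)+(\lambda_1,\eta)+\tfrac12\sum_i\varepsilon_i(\mu_i,\mu_i).$$

The factor $E_{\mathbb L}^{[m]}$ does not depend on $\mu$, and it is given by (12). It cancels the denominators of the $k+1$ modified dimensions. It also cancels the factor $(st_1)^{-m\rho}$ in $H_+=\zeta^{(\lambda_1,\eta)}(st_1)^{\rho-m\rho}$. What remains is
$$P_m(M,K;\lambda)=\pm\,\zeta^{\sum_{i<j}l_{ij}(\lambda_i,\lambda_j)}E_K^{[m]}\sum_\mu\prod_i\frac{\zeta^{\varepsilon_i(\mu_i,\mu_i)/2+(\rho,\mu_i)}}{\mathcal D_{\varepsilon_i}}\;X(\zeta)\Big|_{u_i=\zeta^{\mu_i}s}.$$

The denominator of $X(\zeta)$ is independent of $\mu$. Apply (9) to each monomial of its numerator, and use (11) and Lemma 1(c). We obtain
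$$P_m(M,K;\lambda)=\zeta^{\sum_{i<j}l_{ij}(\lambda_i,\lambda_j)}\,E_K^{[m]}\,J(\zeta).$$

In particular, $J(\zeta)$ is independent of $s$ for all large prime orders. By Lemma 1(d), $J\in(t_2\cdots t_\ell)^\rho\,\mathcal H(E_K)$. By Lemma 1(a), these values determine $J$, so it depends only on $(M,K)$. This proves Theorem B. ∎

The case $\ell=1$ gives existence and uniqueness in Theorem A.

*Proof of Theorem A(1).* Let $\zeta$ have any order $m$. By Proposition 7, Lemma 1(c) and (12), the product $\Delta_K^{[m]}J(\zeta)\prod_\alpha(1-s^{m_\alpha\alpha})^{k+1}$ is a Laurent polynomial over $\mathbb Z[\zeta]$. Its constant term in $s$ is $\Delta_K^{[m]}J(\zeta)$.

At $q=1$ we have $\mathcal G_\kappa=\mathrm{id}$, $\delta(s)=(S^{1/2}-S^{-1/2})^{[1]}$ and $Y_{\mathbb L}=1/E_{\mathbb L}^{[1]}$. So (12) and (13) give $J(t,1)=1/\Delta_K^{[1]}$. ∎

## 7. Integral colors: proof of Theorem A(2) and (3)

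Fix an admissible $m$. For integral $\lambda$, let $\bar V_\lambda$ be the simple quotient of $V_\lambda$, and let $\dim_\zeta\lambda$ be its quantum dimension. For $\lambda\in C_m$, this module is the specialization of the usual irreducible module, and $\dim_\zeta\lambda=\delta(\lambda)/\delta(0)$.

Present $M$ by surgery on $L$ as in §6. The projective WRT invariant $\tau_m(M,K;\lambda)$ is the Reshetikhin–Turaev invariant of $K\cup L$, with $K$ colored by $\bar V_\lambda$ and $L_i$ colored by
$$\sum_{\mu\in C_m\cap Q}(\dim_\zeta\mu)\,\bar V_\mu\ \Big/\sum_{\mu\in C_m\cap Q}\vartheta_\mu^{\varepsilon_i}(\dim_\zeta\mu)^2 .$$

For a link $\Gamma$ with integral colors, put $N^0(M,\Gamma)=N(M,\Gamma\sqcup O_\eta)/\mathsf d(\eta)$, where $O$ is now a split unknot with a fixed generic color $\eta$. In $S^3$ this is the Reshetikhin–Turaev invariant.

We will show that $N^0=\tau_m$. For empty $\Gamma$, compare [CDGS] together with [DGP]. The limiting argument below extends the one used for $\mathfrak{sl}_2$ knot surgeries in [CGP2].

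**Lemma 8.** $P_{M,K,\Gamma}$ extends to an entire function of $\lambda$. On integral weights it is invariant under the dot action of $W\ltimes mQ$, and
$$N^0(M,K_{\bar V_\lambda}\cup\Gamma)=(\dim_\zeta\lambda)\,P_{M,K,\Gamma}(\lambda).$$
In particular $N^0(M,\Gamma)=P_{M,K,\Gamma}(0)$.

*Proof.* Choose a surgery link $L$ as in (F3), having zero linking numbers with $K\cup\Gamma$. Cut $K$ open. Put a trivial vertical strand colored $V_\eta$ to its right, and slide that strand once over each $L_i$. The surgery colors are now generic and do not depend on the color $V$ of $K$. The resulting tangle, divided by $\prod\mathcal D_{\varepsilon_i}$, gives an endomorphism $f_V$ of $V\otimes V_\eta$ that is natural in $V$.

Let $\lambda$ be generic, and let $a$ be any module endomorphism of $V_\lambda\otimes V_\eta$. Then $\mathsf t(f_{V_\lambda}a)$ is the invariant $N$ of a graph in $M$ with a coupon labeled $a$. In $M$ the second strand is trivial, so closing it replaces $a$ by its partial trace. Hence
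$$\mathsf t(f_{V_\lambda}a)=P_{M,K,\Gamma}(\lambda)\,\mathsf t(a).$$
By (F2) the trace pairing is nondegenerate. So $f_{V_\lambda}$ is the scalar $P_{M,K,\Gamma}(\lambda)$.

The matrix entries of $f_{V_\lambda}$ are entire in $\lambda$. So $f_{V_\lambda}$ is a scalar for every $\lambda$, which gives the extension. By naturality, $f_{\bar V_\lambda}$ is the same scalar. Closing both strands gives the displayed formula.

Let $\lambda$ be integral, and choose $0\le n<m$ with $n\equiv(\lambda+\rho,\alpha_i^\vee)\pmod m$. The singular vector $F_i^n1_\lambda$ gives a nonzero map $V_{\lambda-n\alpha_i}\to V_\lambda$. By naturality the two scalars agree.

Finally, for $\gamma\in Q$, the module $V_{\lambda+m\gamma}$ is $V_\lambda$ tensored with a one-dimensional module. This does not change the scalar, because $K$ has zero framing and zero linking number with every other component. These two invariances generate the dot action of $W\ltimes mQ$. ∎

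Let $\eta\to0$ in (10). Admissibility gives $\delta(0)\neq0$. So, with a constant independent of $(M,K,\Gamma)$,
$$N^0(M',\Gamma)=\text{const}\cdot\sum_{\mu\in Q/mQ}\zeta^{-\varepsilon(\rho,\mu)}\,\vartheta_\mu^\varepsilon\,\delta(\mu)\,P_{M,K,\Gamma}(\mu).$$

Under the dot action of $W$, the functions $\vartheta$ and $P_{M,K,\Gamma}$ are invariant and $\delta$ is alternating. The classes with $\delta(\mu)\ne0$ form free orbits, represented by $C_m\cap Q$. By the Weyl denominator formula, the alternating sum of $\zeta^{-\varepsilon(\rho,\mu)}$ over an orbit is a constant times $\delta(\mu)$. With Lemma 8 this gives
$$N^0(M',\Gamma)=\text{const}\cdot\sum_{\mu\in C_m\cap Q}(\dim_\zeta\mu)\,\vartheta_\mu^\varepsilon\,N^0(M,K_{\bar V_\mu}\cup\Gamma).$$
Taking the unknot in $S^3$ shows that the constant is the inverse of $\sum\vartheta_\mu^\varepsilon(\dim_\zeta\mu)^2$.

This is exactly the WRT surgery rule. Apply it to the components of $L$ one at a time, each time adding that component to $\Gamma$. For the knot of Theorem A and $\lambda\in C_m$ we obtain
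$$\tau_m(M,K;\lambda)=N^0(M,K_{\bar V_\lambda})=(\dim_\zeta\lambda)\,P_{M,K,\emptyset}(\lambda)=(\dim_\zeta\lambda)\,J_{M,K}(\zeta^\lambda,\zeta).$$
The last equality holds by continuity, since $\Delta_K^{[m]}=1$ at integral weights.

Since $\Delta_K(1)=1$, Lemma 1 shows that $J_{M,K}(q^\lambda,q)$ lies in Habiro's ring. We have just computed its values.

To see that these specializations determine $J_{M,K}$, suppose $F_1=\sum c_k(t)(q-1)^k$ vanishes at $t=q^\lambda$ for all dominant integral $\lambda$. Put $q=e^h$. Each coefficient of $h$ in $\sum c_k(e^{h\lambda})(e^h-1)^k$ is a polynomial in $\lambda$, so it vanishes identically. As $h$ and $h\lambda$ are independent variables, $F_1=0$. Lemma 1(a) now finishes the proof of (2).

For (3), the Laurent polynomial $J^{\mathfrak g}_{K,\lambda}(q)$ [Le] and the Habiro–Lê invariant [HL] both lie in Habiro's ring. At all large prime orders they have the values just computed. Lemma 1(a) gives both identities. ∎

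## 8. Proof of Theorem C

If $\mathfrak g$ is simply laced, then $m_\alpha=m$ for all $\alpha$, and the conjecture is Theorem A(3).

Now let $d\in\{2,3\}$, and let $K\subset S^3$ be the trefoil, so that $\Delta_K=T-1+T^{-1}$. Suppose a lift $F$ exists in the conjectured ring, and put $J=J_{S^3,K}$.

The uniqueness argument in §7 gives $F_1=J_1$. Gluing at the prime $d$ shows that $F(\zeta_d)$ and $J(\zeta_d)$ agree in the $d$-adic completion. So they agree as rational functions. By the conjecture, the denominator of this function divides a power of
$$\prod_{\alpha>0}\Delta_K(t^{d\alpha}).$$
By Theorem A(1), it also divides
$$\prod_{\alpha\text{ short}}\Delta_K(t^{d\alpha})\prod_{\alpha\text{ long}}\Delta_K(t^\alpha).$$

The ring $\mathbb Z[\zeta_d][Q]$ is a unique factorization domain. In it, $\Delta_K(t^\alpha)$ is coprime to $\Delta_K(t^{d\alpha'})$ for every positive root $\alpha'$. For $\alpha'\ne\alpha$ this holds because the two roots are not proportional. For $\alpha'=\alpha$ it holds because the $d$-th power of a primitive sixth root of unity is not a primitive sixth root.

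So the long root factors do not occur in the denominator, and
$$J(\zeta_d)\prod_{\alpha\text{ short}}\Delta_K(t^{d\alpha})\in\mathbb Z[\zeta_d][Q].$$

Reduce modulo $1-\zeta_d$. By gluing, $J(\zeta_d)$ reduces to $J(t,1)=\prod_{\alpha>0}\Delta_K(t^\alpha)^{-1}$. Therefore $\prod_{\alpha>0}\Delta_K(t^\alpha)$ divides $\prod_{\alpha\text{ short}}\Delta_K(t^\alpha)^d$ in $\mathbb F_d[Q]$. This is false: for a long root $\alpha$, the factor $\Delta_K(t^\alpha)$ is a nonunit coprime to all the short root factors. ∎

**Remark.** One can stay within the Habiro rings of [GW] at the cost of a larger denominator. Use coordinates $x$ on the coroot lattice, so that $t^\alpha=x^{d_\alpha\alpha^\vee}$. Since $m_\alpha d_\alpha\in\{m,md_\alpha\}$, Theorem A places $J_{M,K}$ in the Habiro ring of the étale $\mathbb Z[x^{\pm1}]$-algebra obtained by inverting $\prod_{\alpha>0}\Delta_K(x^{\alpha^\vee})\,\Delta_K(x^{d_\alpha\alpha^\vee})$.
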